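\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[On the splitting of CAS manifolds]{On the splitting of Hermitian manifolds with parallel Chern torsion and curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (primary), 53C05 (secondary)}
\keywords{Chern connection; Ambrose-Singer connection; holomorphic sectional curvature; Peirce decomposition}

\begin{abstract}
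We give a short proof, valid in all dimensions, of the structure theorems of Ni and Zheng for Hermitian manifolds whose Chern connection is Ambrose-Singer. It rests on one commutator, computed in two ways at an extremum of the holomorphic sectional curvature.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Ambrose and Singer \cite{AS} identified the homogeneous spaces among complete, simply-connected Riemannian manifolds as those carrying a metric connection whose torsion and curvature are both parallel. Such connections now bear their names, and Sekigawa \cite{Sekigawa} proved the Hermitian counterpart of their theorem. A Hermitian manifold comes with a preferred connection, that of Chern, and Ni and Zheng \cite{NZ1} asked when this particular connection is Ambrose-Singer. We keep their terminology. All manifolds are connected.

\begin{definition}
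A Hermitian manifold $(M^n,g)$ has a {\em CAS structure} if the torsion $T$ and the curvature $R$ of its Chern connection $\nabla$ satisfy $\nabla T=0$ and $\nabla R=0$. If $M$ is also compact, it is called a {\em CAS manifold}.
\end{definition}

There are two basic families of examples: Hermitian symmetric spaces, where $T=0$, and complex Lie groups with left-invariant Hermitian metrics, where $R=0$. The purpose of this article is to give a simple proof that every example is built from these two. In low dimensions the statement is the following, which is \cite[Theorems 1.2 and 1.3]{NZ1}.

\begin{theorem}\label{thm-low}
Let $(M^n,g)$ be a CAS manifold.
\begin{enumerate}
\item If $n=3$, then $g$ is K\"ahler and locally Hermitian symmetric, or $g$ is Chern flat.
\item If $n=4$, then one of these two alternatives holds, or the universal cover of $M$ is holomorphically isometric to $G\times C$, with $G$ a $3$-dimensional complex Lie group carrying a left-invariant metric and $C$ a $1$-dimensional complex space form.
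\end{enumerate}
\end{theorem}

In general dimensions, \cite[Theorem 1.4]{NZ1} says that in the absence of K\"ahler factors there is a parallel holomorphic volume form on the universal cover, the Chern Ricci curvature vanishes, and the restricted holonomy lies in $\mathsf{Sp}(k)\oplus\operatorname{id}$. We prove it in the following stronger form. When $g$ is incomplete, de Rham factors are understood locally.

\begin{theorem}\label{thm-flat}
Let $(M^n,g)$ be a Hermitian manifold with a CAS structure and no K\"ahler de Rham factor. Then $g$ is Chern flat. In particular its Chern Ricci curvature vanishes, its restricted holonomy group is trivial, and its universal cover carries a non-zero parallel holomorphic $(n,0)$-form.
\end{theorem}

Both results will be deduced from the general classification, which Ni and Zheng obtained in a later paper \cite[Theorem 1.2]{NZ2}. Either factor below may be a point.

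\begin{theorem}\label{thm-split}
A Hermitian manifold $(M^n,g)$ with a CAS structure is locally holomorphically isometric to the product of a Chern flat manifold and a locally Hermitian symmetric space. If $g$ is complete, then the universal cover of $M$ is holomorphically isometric to $G\times N$, where $G$ is a simply-connected complex Lie group with a left-invariant Hermitian metric and $N$ is a Hermitian symmetric space.
\end{theorem}

This also contains \cite[Theorems 5.1 and 6.1]{NZ1}, and it excludes the fivefold left undecided there.

Let us recall the earlier proofs. In \cite{NZ1}, Theorem \ref{thm-low} is proved with moving frames, case by case according to the dimension of the image of $T$. The proof of Theorem \ref{thm-split} in \cite{NZ2} has three stages. First the K\"ahler factors are split off. Next a component of $T$ of maximal rank is put in normal form, which yields parallel symplectic forms on the irreducible holonomy summands and hence Ricci flatness. Finally, Ricci flatness is shown to imply flatness by means of the Killing form of the Lie algebra attached to a symmetric holonomy system. Recently Ni \cite{Ni} extended the first two stages to complete metrics with parallel Chern torsion and bounded Chern curvature, again through the irreducible holonomy summands. To pass from that splitting to Theorem \ref{thm-split} one still needs the third stage.

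The proof given here uses no holonomy decomposition, normal form, Ricci curvature or Killing form. Suppose that the holomorphic sectional curvature has an extremal value $c\neq 0$ at a unit vector $X$. Then $X$ is an eigenvector of $R_{X\overline X}$ with eigenvalue $c$. If $T(X,\cdot)\neq0$, the invariance of $T$ makes $-c$ an eigenvalue as well. But the invariance of $R$ allows only the eigenvalues $0$, $c/2$ and $c$. So $T(X,\cdot)=0$, and the splitting follows quickly.

The ingredients are classical, and what is new is their application to the torsion. The list of eigenvalues is the Peirce decomposition of a tripotent in a Jordan triple system, see Loos \cite[\S 3]{Loos}; we prove it directly. Working at an extremum of the holomorphic sectional curvature is a device of Berger \cite{Berger}, which also appears in the three-dimensional case of \cite{NZ1}. The identities of \S 2 and the way a K\"ahler factor is split off in \S 4 are those of \cite{NZ1}, and the recognition of the Lie group is the argument of Wang \cite{Wang} and Boothby \cite{Boothby}. All of these are proved below. We quote only the Bianchi identities and the standard theorems of de Rham, Cartan and Palais stated in \S 4.

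In \S 2 we collect the identities satisfied by $T$ and $R$. The main step, which is linear algebra in one tangent space, is carried out in \S 3. The three theorems are deduced in \S 4.

\section{Identities for a CAS structure}

Let $(M^n,g)$ be a Hermitian manifold with complex structure $J$ and Chern connection $\nabla$. We put
$$T(x,y)=\nabla_xy-\nabla_yx-[x,y],\qquad R_{xy}=[\nabla_x,\nabla_y]-\nabla_{[x,y]},$$
and extend these tensors and $g=\langle\,,\,\rangle$ complex linearly. Fix $p\in M$ and let $\cV=T^{1,0}_pM$, with the Hermitian product $\langle Z,\overline W\rangle$. The letters $X,Y,Z,W$ denote vectors in $\cV$. As for any Chern connection,
\begin{equation}\label{eq:type}
T(X,\overline Y)=0,\qquad T(X,Y)\in\cV,\qquad R_{XY}=0.
\end{equation}
Thus $R$ is determined by the endomorphisms $R_{X\overline Y}$ of $\cV$, which we call the {\em curvature operators}. Since $\nabla$ is real and metric, the adjoint of $A=R_{X\overline Y}$ and its action on $\overline{\cV}$ are given by
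\begin{equation}\label{eq:adjoint}
A^*=R_{Y\overline X},\qquad A\overline Z=-\overline{A^*Z}.
\end{equation}

\begin{lemma}\label{lem:identities}
Suppose that $(M^n,g)$ has a CAS structure. Then for every curvature operator $A$,
\begin{align}
&R_{X\overline Y}Z=R_{Z\overline Y}X,\label{eq:sym}\\
&A\,T(Z,W)=0,\label{eq:image}\\
&T(AZ,W)+T(Z,AW)=0,\label{eq:AT}\\
&[A,R_{X\overline Y}]=R_{AX,\overline Y}-R_{X,\overline{A^*Y}}.\label{eq:AR}
\end{align}
\end{lemma}

\begin{proof}
As $T$ and $R$ are parallel, the Bianchi identities \cite[Ch.\,III, Theorem 5.3]{KN} read
$$\mathfrak S\,R_{xy}z=\mathfrak S\,T(T(x,y),z),\qquad \mathfrak S\,R_{T(x,y),z}=0,$$
where $\mathfrak S$ is the cyclic sum. In view of \eqref{eq:type}, the first one applied to $X,\overline Y,Z$ is \eqref{eq:sym}. The second one applied to $Z,W,\overline Y$ is $R_{T(Z,W),\overline Y}=0$, which by \eqref{eq:sym} is \eqref{eq:image}.

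The curvature, acting as a derivation, annihilates every parallel tensor. For $T$ this says $A\,T(Z,W)=T(AZ,W)+T(Z,AW)$, and \eqref{eq:AT} follows from \eqref{eq:image}. For $R$ it says $[A,R_{xy}]=R_{Ax,y}+R_{x,Ay}$, and \eqref{eq:AR} follows from \eqref{eq:adjoint}.
\end{proof}

Write $R_{X\overline YZ\overline W}=\langle R_{X\overline Y}Z,\overline W\rangle$. By \eqref{eq:adjoint} its conjugate is $R_{Y\overline XW\overline Z}$. Hence, by \eqref{eq:sym}, it is symmetric in $X,Z$ and also in $Y,W$. The function $H(X)=R_{X\overline XX\overline X}$ is real, and on unit vectors it is the holomorphic sectional curvature. Finally let
$$\cF=\{Z\in\cV\mid AZ=0\ \text{ for every curvature operator } A\},\qquad \cE=\cF^\perp .$$
We call $\cF$ the {\em kernel} of the curvature. Since $\nabla R=0$, the spaces $\cF$ and $\cE$ form $\nabla$-parallel subbundles of $T^{1,0}M$ as $p$ varies.

\section{The torsion and the kernel of the curvature}

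In this section we work at one point of a manifold with a CAS structure. The only input is Lemma \ref{lem:identities} together with \eqref{eq:adjoint}. Note that each $R_{X\overline X}$ is self-adjoint, so its eigenvalues are real and its eigenvectors span $\cV$.

\begin{lemma}\label{lem:Peirce}
Let $D=R_{X\overline X}$, and suppose that $DX=cX$ with $c$ real. Then every eigenvalue of $D$ is $0$, $c/2$ or $c$.
\end{lemma}

\begin{proof}
Let $DY=\mu Y$ with $Y\neq0$, and put $B=R_{X\overline Y}$. By \eqref{eq:sym}, $B^*X=R_{Y\overline X}X=DY=\mu Y$. Using \eqref{eq:AR} first with $A=D$ and then with $A=B$, we get
$$[D,B]=(c-\mu)B,\qquad [B,D]=R_{BX,\overline X}-\mu B.$$
Adding the two gives
\begin{equation}\label{eq:key}
R_{BX,\overline X}=(2\mu-c)B.
\end{equation}
Now evaluate at $X$. The formula for $[D,B]$ gives $DBX=(2c-\mu)BX$, while \eqref{eq:key} and \eqref{eq:sym} give $DBX=(2\mu-c)BX$. So either $\mu=c$ or $BX=0$. In the latter case \eqref{eq:key} shows that $\mu=c/2$ or $B=0$. If $B=0$, then $\mu Y=B^*X=0$, so $\mu=0$.
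\end{proof}

\begin{proposition}\label{prop:main}
The torsion satisfies $T(\cV,\cV)\subseteq\cF$ and $T(\cE,\cV)=0$.
\end{proposition}

\begin{proof}
The first statement is \eqref{eq:image}. For the second, let
$$\cK=\{Z\in\cV\mid T(Z,\cV)=0\},\qquad \cU=\cK^\perp .$$
By \eqref{eq:AT} the curvature operators preserve $\cK$. The adjoint of a curvature operator is again one, so they preserve $\cU$ as well. It suffices to show that $\cU\subseteq\cF$, for then $\cE\subseteq\cK$.

We claim that $H=0$ on $\cU$. If not, let $X$ maximize $|H|$ on the unit sphere of $\cU$, and put $c=H(X)\neq0$ and $D=R_{X\overline X}$. For any $Y\in\cU$ orthogonal to $X$, the derivative of $H$ at $X$ in the direction $Y$ is $4\operatorname{Re}\langle DX,\overline Y\rangle$, and it must vanish. Since $DX\in\cU$, it follows that $DX=cX$. Now let $Y\in\cV$ be any eigenvector of $D$, with eigenvalue $\mu$. By \eqref{eq:AT},
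$$(c+\mu)\,T(X,Y)=T(DX,Y)+T(X,DY)=0,$$
and $c+\mu\neq0$ by Lemma \ref{lem:Peirce}. Thus $T(X,\cV)=0$, so the unit vector $X$ lies in $\cK\cap\cU=0$. This contradiction proves the claim.

For $X,Y\in\cU$, the coefficient of $\bar t^{\,2}$ in $H(X+tY)=0$, $t\in\mathbb C$, gives $R_{X\overline YX\overline Y}=0$. Polarizing in $X$ and in $Y$, we see that $R_{X\overline YZ\overline W}=0$ when all four vectors lie in $\cU$. If $Z,W\in\cU$ and $X$ or $Y$ lies in $\cK$, this component vanishes too, because
$$R_{X\overline YZ\overline W}=\langle R_{Z\overline Y}X,\overline W\rangle=\langle R_{X\overline W}Z,\overline Y\rangle$$
and the curvature operators preserve $\cK$ and $\cU$. So for $Z\in\cU$ and arbitrary $X,Y\in\cV$, the vector $R_{X\overline Y}Z\in\cU$ is orthogonal to $\cU$, hence zero. That is, $\cU\subseteq\cF$.
\end{proof}

\section{Proof of Theorems \ref{thm-low}, \ref{thm-flat} and \ref{thm-split}}

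We will use the following standard facts.
\begin{enumerate}
\item[(a)] (de Rham, \cite[Ch.\,IV, \S\S 5--6]{KN}) If the tangent bundle of a Riemannian manifold is the orthogonal sum of two distributions parallel for the Levi-Civita connection, then the manifold is locally the Riemannian product of their leaves. This holds globally if it is complete and simply-connected.
\item[(b)] (Cartan, \cite[Ch.\,XI]{KN}) A K\"ahler manifold with parallel curvature is locally Hermitian symmetric. It is Hermitian symmetric if it is complete and simply-connected.
\item[(c)] (Palais, \cite{Palais}) A finite-dimensional Lie algebra of complete vector fields integrates to a right action of the corresponding simply-connected Lie group.
\end{enumerate}

\begin{proof}[{\bf Proof of Theorem \ref{thm-split}}]
Let $E$ and $F$ be the real distributions underlying $\cE$ and $\cF$. They are orthogonal, $J$-invariant and $\nabla$-parallel. Like any metric connection, $\nabla$ is related to the Levi-Civita connection $\nabla^{LC}$ by
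$$2\langle\nabla_xy-\nabla^{LC}_xy,\,z\rangle=\langle T(x,y),z\rangle-\langle T(y,z),x\rangle+\langle T(z,x),y\rangle .$$
By Proposition \ref{prop:main} and \eqref{eq:type}, the right side vanishes as soon as one of $x,y,z$ lies in $E$. Therefore
\begin{equation}\label{eq:LC}
\nabla^{LC}_xy=\nabla_xy\qquad\text{whenever $x$ or $y$ takes values in $E$.}
\end{equation}
So $E$, and with it $F=E^\perp$, is parallel for $\nabla^{LC}$. By (a), $M$ is locally a Riemannian product $M_1\times M_2$, with $M_1$ tangent to $F$ and $M_2$ tangent to $E$. If $g$ is complete, the universal cover is such a product globally.

If $x$ and $y$ are vector fields lifted from different factors, then \eqref{eq:LC} and $\nabla J=0$ give $\nabla^{LC}_x(Jy)=J\nabla^{LC}_xy=0$, so $Jy$ is again lifted from the factor of $y$. Hence the product is holomorphic, and $\nabla$ is the product of the Chern connections of the factors. On $M_1$ we have $R=0$ by the definition of $\cF$. On $M_2$ we have $T=0$, so $M_2$ is K\"ahler with parallel curvature, and (b) applies.

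It remains to identify $M_1$ when it is complete and simply-connected. Being flat, it has a global parallel unitary frame $Z_1,\ldots,Z_r$. These fields are holomorphic because $\nabla^{0,1}=\overline\partial$. The brackets $[Z_i,Z_j]=-T(Z_i,Z_j)$ are parallel, so the $Z_i$ span a complex Lie algebra $\mathfrak g$. The real fields $Z+\overline Z$, $Z\in\mathfrak g$, have constant length and are therefore complete. By (c) they integrate to a right action of the simply-connected complex Lie group $G$ with Lie algebra $\mathfrak g$. An orbit map $G\to M_1$ sends the left-invariant frame to $Z_1,\ldots,Z_r$, so it is a holomorphic local isometry for a left-invariant Hermitian metric on $G$. That metric is complete, so the map is a covering. It is bijective because $M_1$ is simply-connected.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-flat}}]
The factor $M_2$ above is K\"ahler, so it must be a point. Thus $\cE=0$, which means $R=0$. The universal cover then has a parallel unitary coframe $\varphi_1,\ldots,\varphi_n$, and $\varphi_1\wedge\cdots\wedge\varphi_n$ is parallel, hence holomorphic.
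\end{proof}

In \cite{NZ1} the absence of K\"ahler factors is used in the following form: no vector $Z\neq0$ satisfies both $T(Z,\cV)=0$ and $Z\perp T(\cV,\cV)$. By Proposition \ref{prop:main} this hypothesis also gives $\cE=0$, with no completeness assumption.

\begin{proof}[{\bf Proof of Theorem \ref{thm-low}}]
We first show that the torsion is trace-free, which is the known fact that $g$ is balanced \cite{YZ}. The real $1$-form $\eta(x)=\tr_{\mathbb R}T(x,\cdot)$ is parallel, and so is its dual vector field $v$. Hence $[v,y]=\nabla_vy-T(v,y)$ for every $y$. Since the volume form $d\mu$ is parallel, its Lie derivative is
$$L_v\,d\mu=\big(\tr_{\mathbb R}T(v,\cdot)\big)\,d\mu=|\eta|^2d\mu .$$
Integrating over the compact manifold $M$ gives $\eta=0$. As $\eta(X+\overline X)=2\operatorname{Re}\tr_{\cV}T(X,\cdot)$, we get $\tr_{\cV}T(X,\cdot)=0$ for all $X\in\cV$.

Let $r=\dim\cF$. By Proposition \ref{prop:main}, $T$ is determined by its restriction $\Lambda^2\cF\to\cF$, so $T=0$ if $r\leq1$. If $r=2$, take a basis $e_1,e_2$ of $\cF$ and write $T(e_1,e_2)=ae_1+be_2$. The traces of $T(e_1,\cdot)$ and $T(e_2,\cdot)$ are $b$ and $-a$, so again $T=0$. Thus for $r\leq2$ the metric is K\"ahler, and it is locally Hermitian symmetric by (b). For $r=n$ it is Chern flat.

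When $n\leq4$, the only case left is $n=4$, $r=3$. Here the proof of Theorem \ref{thm-split} gives the universal cover as $G\times N$ with $\dim G=3$ and $\dim N=1$. The factor $N$ is complete, simply-connected and of constant curvature, so it is a complex space form.
\end{proof}

\end{document}
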